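\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\G}{\mathcal G}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Ex}{\mathbb E}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\ }

\begin{document}

\title[The Limits of Sparse Decompositions]{The Limits of Sparse Decompositions:
Monadic Dependence Is Not Generated by Stability and Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Many dense graph classes can be decoded by a fixed first-order formula from
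sparse graphs, possibly equipped with a tree order. This suggests that every
monadically dependent class can be assembled from a stable part and an ordered
part.

We show that this is false. There is a class of bounded local cliquewidth that is
not a transduction of any monadically dependent class of tree-ordered weakly
sparse graphs. This remains true if the encoding structures carry any finite
number of binary relations, each of which is stable, has bounded merge-width or
is definable in a distal structure. It also remains true if such encodings are
nested to any finite depth. The class consists of the comparability graphs of
posets whose cover graph is subcubic and has girth at least the square of the
height.
\end{abstract}

\maketitle

\section{Introduction}

A dense graph is often easy to handle because a much simpler structure is hidden
behind it. \emph{First-order transductions} make this idea precise. A
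transduction copies and colors a structure, which we call the \emph{host}, and
then defines a graph in it by fixed formulas. A class is \emph{monadically
dependent} if no transduction produces all graphs from it, and \emph{monadically
stable} if no transduction produces all linear orders.

On hereditary graph classes, monadic dependence is now known to be the exact
boundary of fixed-parameter tractable first-order model-checking, under the usual
complexity assumption~\cite{DMT24,DMT26}. The algorithm uses merge sequences of
width $n^{o(1)}$~\cite{DMPT26}. It does not say from which simple hosts these
classes arise.

For smaller families such hosts are known. Dreier~\cite{Dre23} showed that the
transductions of bounded expansion classes are the classes with lacon-, shrub- or
parity-decompositions of bounded expansion. Sparse hosts for these classes can be
computed in polynomial time~\cite{DGP26}. The \emph{sparsification conjecture}
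(see~\cite{MS26}) asks for nowhere dense hosts for all monadically stable
classes. Almost nowhere dense hosts were found in~\cite{DGK22,BNOS}.

Nowhere dense hosts cannot define long linear orders, so beyond stability a
second ingredient is needed. So far, a tree order has served this purpose.
Classes of bounded cliquewidth are transductions of tree orders~\cite{Col07}.
Classes of bounded twin-width are transductions of sparse graphs with a tree
order, where the hosts again have bounded twin-width~\cite{BNOST24}.
Buffi\`ere, Lin, Ne\v{s}et\v{r}il, Ossona de Mendez and Siebertz~\cite{BLNOS26}
study the common framework of \emph{tree-ordered weakly sparse} graphs, that is,
graphs that exclude a fixed biclique as a subgraph and carry the ancestor
relation of a rooted tree. They characterize its monadically dependent classes in
terms of nowhere denseness. The natural dense form of the sparsification
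conjecture is thus the following question.

\begin{quote}
\emph{Is every monadically dependent graph class a transduction of a monadically
dependent class of tree-ordered weakly sparse graphs?}
\end{quote}

The hosts must be required to be monadically dependent, since every graph can be
decoded from its $1$-subdivision.

Model theory points towards a positive answer, as Simon~\cite{Sim20} decomposes
types in dependent theories into a stable part and an order-like, or
\emph{distal}, part. Motivated by this, Buffi\`ere and Ossona de
Mendez~\cite{BO25} conjectured that every hereditary dependent graph class has a
monadically dependent class of hosts that combine a monadically stable graph with
a poset whose cover graph has bounded treewidth. Their conjecture also asks that
the hosts can be transduced back from the graphs.

In this paper, we answer the question negatively. Our counterexample does not
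depend on a transduction in the reverse direction, on the size of the hosts, or
on the choice of trees as the ordered ingredient.

\subsection{Introducing Decomposable Classes}

We use generous versions of both ingredients. A \emph{digraph} is a pair $(V,R)$
with $V$ finite and $R\subseteq V\times V$. Graphs and posets are special cases.

\begin{defi}[Stability]
A class of digraphs is \emph{stable} if there is a number $m$ such that no member
has vertices $u_1,\dots,u_m,v_1,\dots,v_m$ with $R(u_i,v_j)\iff i\le j$.
\end{defi}

\begin{defi}[Strong Erd\H{o}s--Hajnal property]
A digraph $(V,R)$ has the \emph{strong Erd\H{o}s--Hajnal property with constant
$\delta>0$} if for all probability measures $\mu,\nu$ on $V$ there are
$X,Y\subseteq V$ with $\mu(X),\nu(Y)\ge\delta$ such that $R$ has the same truth
value on all of $X\times Y$. A class has this property if all its members have it
with a common constant.
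\end{defi}

This weighted property holds for linear orders, tree orders and all classes of
bounded merge-width (Section~\ref{sec:mw}). It also holds for relations definable
in distal structures, such as semialgebraic relations~\cite{CS18}. We allow the
two kinds of relations to be superimposed and transduced repeatedly, provided
that every host class is monadically dependent.

\begin{defi}[Decomposable class]\label{def:dec}
A class of digraphs has \emph{depth $0$} if it is stable or has the strong
Erd\H{o}s--Hajnal property. It has \emph{depth at most $d+1$} if it has depth at
most $d$, or is a transduction of a class $\Hc$ of binary structures such that
\begin{enumerate}
\item $\Hc$ is monadically dependent, and
\item for every binary relation symbol $R$ of $\Hc$, the class
$\{(V(H),R^H)\mid H\in\Hc\}$ has depth at most $d$.
\end{enumerate}
A class is \emph{decomposable} if it has finite depth.
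\end{defi}

All monadically stable classes and all classes of bounded merge-width have depth
$0$. A positive answer to the question above would give every monadically
dependent graph class depth at most~$1$.

\subsection{Posets of Large Girth}

The \emph{height} of a poset is the size of its largest chain. Its \emph{cover
graph} is its undirected Hasse diagram. Its \emph{comparability graph} joins all
pairs of distinct comparable elements. Forests have infinite girth.

\begin{defi}
Let $\G$ be the class of comparability graphs of all finite posets whose cover
graph has maximum degree at most three and girth at least the square of the
height.
\end{defi}

When the height is large, every ball of small radius in such a graph is described
by an oriented tree. One might try to build a host from one tree order for each
ball. But then a long chain is copied into many different trees, and the copies
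form a grid that destroys monadic dependence. Our proof shows that a grid arises
however the host is chosen.

\subsection{Main Result}

\begin{thm}\label{thm:main}
The class $\G$ has bounded local cliquewidth and is therefore monadically
dependent. It is not decomposable.
\end{thm}

The case of depth one already gives the following.

\begin{cor}\label{cor:main}
Let $\Hc$ be a class of binary structures of one of the following kinds.
\begin{enumerate}
\item $\Hc$ is a class of tree-ordered weakly sparse graphs.
\item The members of $\Hc$ consist of a colored graph from a monadically stable
class and a partial order whose cover graph has bounded treewidth.
\item Each binary relation of $\Hc$, taken by itself, is stable, has bounded
merge-width, or is definable in a distal structure.
\end{enumerate}
If $\G$ is a transduction of $\Hc$, then so is the class of all graphs.
\end{cor}

The hereditary closure of $\G$ is also monadically dependent. Hence the second
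item rules out even the one-way weakening of the conjecture of~\cite{BO25}. By
the first item, the merge sequences of~\cite{DMPT26} cannot in general be turned
into a monadically dependent class of tree-ordered weakly sparse hosts.

More generally, the decomposable monadically dependent classes contain all
monadically stable classes and all classes of bounded merge-width. They are
closed under transductions and under monadically dependent superposition.
Theorem~\ref{thm:main} says that they still miss a class of bounded local
cliquewidth. We consider only hosts with relations of arity at most two, which is
the setting of the question and the conjecture above.

\subsection{Techniques and Outline}

Consider many long, mutually incomparable chains of a poset, drawn as the rows of
an array. The poset orders each row, but does not compare the positions of
elements in different rows. Informally, we call a relation \emph{synchronized} if
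this cannot happen: whenever it detects the order of the columns within a row, it
also detects this order between different rows. The proof has three steps.

\begin{itemize}
\item[(i)] Stable relations are synchronized, since they detect no order.
\item[(ii)] In a suitable random poset of large girth, the rows can be chosen so
that given relations with the strong Erd\H{o}s--Hajnal property are synchronized.
Such a relation is almost determined by boundedly many rectangles. By expansion,
these cannot distinguish two halves of one random chain from halves of two
independent chains.
\item[(iii)] If the relations of a monadically dependent host are synchronized,
then so is every relation definable in it. We call this the \emph{transfer
theorem}.
\end{itemize}

Step (ii) combines the deletion method of Erd\H{o}s~\cite{Erd59} with the usual
iteration behind distal regularity lemmas~\cite{CS18}. Step (iii) is the main
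technical part. Its closest predecessor is the theorem that monadically dependent
graph classes with a stable edge relation are monadically stable~\cite{NOPRS21}.
Our hosts may be unstable, so we have to trace a given definable order back to an
atomic relation that orders the same columns. For this we cut a model into pieces
along an indiscernible sequence, an idea from the model theory of monadic
dependence~\cite{Blu11,BL21}. We prove the version we need directly.

In Section~\ref{sec:local} we show that $\G$ is monadically dependent, and
Section~\ref{sec:mw} treats merge-width. Step (ii) is proved in
Section~\ref{sec:random}, and Section~\ref{sec:array} turns it into an infinite
array. Section~\ref{sec:proof} derives the main results. The transfer theorem is
proved last, in Section~\ref{sec:transfer}.

\section{Preliminaries}

We write $[m]=\{1,\dots,m\}$. A \emph{binary structure} has a finite signature of
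unary and binary relations. Unary relations are also called \emph{colors}. The
members of a class are finite and share one signature. Cycles and girth of a
digraph refer to its underlying undirected graph.

\step{Transductions.}
A transduction consists of a number $m$, finitely many new colors, and
first-order formulas $\psi_{ij}(x,y)$ for $i,j\in[m]$. Given a host $H$, it
chooses a coloring $H^*$ of $H$ and a set $V\subseteq V(H)\times[m]$. It outputs
the digraph $(V,R)$ with
\[
R\bigl((x,i),(y,j)\bigr)\iff H^*\models\psi_{ij}(x,y).
\]
This includes the transductions with copying used in~\cite{Dre23}. A class is
\emph{a transduction of $\Hc$} if a single transduction produces all its members,
up to isomorphism, from members of $\Hc$.

\step{Cliquewidth and Distality.}
A graph class has \emph{bounded local cliquewidth} if for every $r$ the subgraphs
induced by its balls of radius $r$ have bounded cliquewidth. A class of digraphs
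is \emph{definable} in a structure if its members are induced on finite sets of
tuples by one formula $\varphi(\bar x,\bar y)$. We use cliquewidth and distality
only through the following known facts.

\begin{prop}\label{prop:known}\leavevmode
\begin{enumerate}
\item The relations defined by a fixed monadic second-order formula on digraphs
of bounded treewidth have bounded cliquewidth~\cite{CE12}.
\item Graph classes of bounded local cliquewidth are monadically dependent
\textup{(\cite{GT04}, see also~\cite{BDG22})}.
\item Classes of bounded cliquewidth have bounded twin-width~\cite{BKTW22}, and
hence bounded merge-width~\cite{DT25}.
\item Classes of digraphs definable in a distal structure have the strong
Erd\H{o}s--Hajnal property~\cite{CS18}.
\end{enumerate}
\end{prop}

The last item is proved in~\cite{CS18} for all generically stable measures, which
include the finitely supported ones.

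\step{Skolem Functions and Ramsey's Theorem.}
Every signature can be extended by function symbols and \emph{Skolem axioms} such
that every nonempty structure expands to a model of these axioms, and every
nonempty substructure of a model of the axioms is
elementary~\cite[Section~3.1]{Hod93}. We also use the product Ramsey
theorem~\cite{GRS90}: for all $p,q,c,m$ there is $h$ such that for every
$c$-coloring of the $p\times q$ subarrays of an $h\times h$ array, some
$m\times m$ subarray has all its $p\times q$ subarrays of one color.

\section{Posets of Large Girth Have Bounded Local Cliquewidth}\label{sec:local}

\begin{lem}\label{lem:local}
The class $\G$ has bounded local cliquewidth.
\end{lem}

\begin{proof}
Let $G\in\G$ come from a poset of height $\eta$ with cover graph $C$. Let $B$ be
the ball of radius $r$ around a vertex $v$ in $G$. Every edge of $G$ corresponds
to a directed path of length less than $\eta$ in the Hasse diagram. Thus $B$ lies
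within distance $r\eta$ of $v$ in $C$. If $\eta<2r+4$, then $|B|$ is bounded in
terms of $r$, as $C$ is subcubic.

Otherwise, let $T$ be the subgraph of $C$ induced by the ball of radius
$(r+1)\eta$ around $v$. The girth of $C$ is at least $\eta^2>2(r+1)\eta+1$, so
$T$ is a tree. It contains every directed path between vertices of $B$. Hence
$G[B]$ is an induced subgraph of the comparability graph of the oriented tree
$T$. Reachability is definable in monadic second-order logic, so
Proposition~\ref{prop:known}(1) bounds the cliquewidth of $G[B]$.
\end{proof}

\section{Bounded Merge-Width Implies the Strong Erd\H{o}s--Hajnal
Property}\label{sec:mw}

A \emph{merge sequence}~\cite{DT25} of a digraph $(V,R)$ consists of successively
coarser partitions $\mathcal P_1,\dots,\mathcal P_m$ of $V$, from singletons to a
single part, and sets $Q_1\subseteq\dots\subseteq Q_m$ of unordered pairs. For
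all $A,B\in\mathcal P_i$, the relation $R$ must be constant on the pairs
$(x,y)\in A\times B$ with $x\ne y$ and $xy\notin Q_i$. The sequence has
\emph{radius-one width} at most $k$ if for all $i\ge2$ and $x\in V$ the set
\[
N_i[x]=\{x\}\cup\{y\mid xy\in Q_i\}
\]
meets at most $k$ parts of $\mathcal P_{i-1}$. In a class of bounded merge-width,
all members have such sequences for a common $k$. The next lemma is a weighted
form of a result of Bonamy and Geniet~\cite{BG25}.

\begin{lem}\label{lem:mw}
A digraph with a merge sequence of radius-one width at most $k$ has the strong
Erd\H{o}s--Hajnal property with constant $1/(8k)$.
\end{lem}

\begin{proof}
Given $\mu,\nu$, let $i$ be minimal such that some $A\in\mathcal P_i$ has measure
at least $1/(4k)$ under $\mu$ or $\nu$. By symmetry, assume $\mu(A)\ge1/(4k)$.
If $i=1$, let $X=A$ and $Y'=V$.

If $i>1$, all parts of $\mathcal P_{i-1}$ have $\nu$-measure below $1/(4k)$. We
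greedily form $2k$ disjoint unions of these parts, each with $\nu$-measure in
$[1/(4k),1/(2k))$. Each set $N_i[x]$ meets at most $k$ of the unions. By
averaging, one union $Y'$ is such that
$X=\{x\in A\mid N_i[x]\cap Y'=\emptyset\}$ satisfies $\mu(X)\ge\mu(A)/2$.

In both cases, the value of $R(x,y)$ on $X\times Y'$ depends only on $y$. This
splits $Y'$ into two sets, and we take the heavier one as $Y$.
\end{proof}

\section{Strong Erd\H{o}s--Hajnal Relations Cannot Tell Chains
Apart}\label{sec:random}

An \emph{$h$-layered digraph} has disjoint layers $V_1,\dots,V_h$, and each arc
goes from some $V_i$ to $V_{i+1}$. A \emph{thread} is a directed path
$\pi=(\pi_1,\dots,\pi_h)$ through all layers. A \emph{$\delta$-test} consists of
an index $\ell\in[h-1]$, a digraph $(W,R)$ that has the strong Erd\H{o}s--Hajnal
property with constant $\delta$, and arbitrary maps
\[
f_1\colon V_1\times\dots\times V_\ell\to W,\qquad
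f_2\colon V_{\ell+1}\times\dots\times V_h\to W.
\]
Its \emph{outcome} on a pair of threads $(\pi,\pi')$ is the truth value of
\[
R\bigl(f_1(\pi_1,\dots,\pi_\ell),\,f_2(\pi'_{\ell+1},\dots,\pi'_h)\bigr).
\]

\begin{lem}\label{lem:random}
For all $h\ge2$, $k\ge1$ and $0<\delta\le1$ there is $\Delta$ such that for every
$g$ there is an $h$-layered digraph $\Gamma$ with in- and out-degrees at most
$\Delta$, girth greater than $g$, and the following property. For any $k$
$\delta$-tests there are threads $\pi^1,\dots,\pi^h$ such that
\begin{enumerate}
\item the threads are disjoint, and no directed path joins two of them,
\item each test has the same outcome on all pairs $(\pi^a,\pi^b)$ with
$a,b\in[h]$, including those with $a=b$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $r$ with $(1-\delta^2)^r\le1/(8k)$. Let $\eps=2^{-r}/(8k)$ and
$\Delta=\lceil\eps^{-2}\rceil$. Let $n$ be sufficiently large in terms of
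$h,k,\delta$ and $g$.

\step{Constructing the Digraph.}
Take layers of size $n$. Join each two consecutive layers by $\Delta$ uniformly
random perfect matchings, all chosen independently. Call the resulting
multidigraph $\Gamma_0$.

Fix $X\subseteq V_i$ and $Y\subseteq V_{i+1}$. The number $Z$ of arcs of one
matching from $X$ to $Y$ is hypergeometric with mean $|X||Y|/n$. By
Hoeffding's bounds~\cite{Hoe63},
$\Ex\,e^{\lambda(Z-\Ex Z)}\le e^{\lambda^2n/8}$. Taking $\lambda=4\eps$, we see
that the total number $e(X,Y)$ of arcs from $X$ to $Y$ violates
\begin{equation}\label{eq:expand}
\frac{e(X,Y)}{\Delta n}\le\frac{|X||Y|}{n^2}+\eps
\end{equation}
with probability at most $e^{-2\eps^2\Delta n}\le e^{-2n}$. There are at most
$h4^n$ choices of $i,X,Y$. So \eqref{eq:expand} holds for all of them with
probability $1-o(1)$.

For $2\le j\le g$, the expected number of cycles of length $j$ is at most
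$(hn\Delta)^j(n-g)^{-j}\le(2h\Delta)^j$. Here two parallel arcs count as a cycle.
By Markov's inequality, we can fix $\Gamma_0$ such that \eqref{eq:expand} always
holds and the number of arcs on cycles of length at most $g$ is bounded
independently of $n$. We delete these arcs to obtain $\Gamma$.

\step{Random Threads.}
Let $\pi$ be the random walk in $\Gamma_0$ that starts at a uniform vertex of
$V_1$ and follows uniform outgoing arcs. It visits each vertex with probability
$1/n$ and each arc with probability $1/(\Delta n)$. As $n$ is large, $\pi$ is a
thread of $\Gamma$ with probability at least $3/4$.

Fix $\ell$, and let $\mu$ and $\nu$ be the distributions of the prefix
$(\pi_1,\dots,\pi_\ell)$ and the suffix $(\pi_{\ell+1},\dots,\pi_h)$. We claim
that all sets $X$ of prefixes and $Y$ of suffixes satisfy
\begin{equation}\label{eq:mix}
\Pr[\pi\in X\times Y]\le\mu(X)\nu(Y)+\eps.
\end{equation}
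Let $\alpha(v)$ be the probability that the prefix lies in $X$, given
$\pi_\ell=v$. Let $\beta(w)$ be the probability that the suffix lies in $Y$,
given $\pi_{\ell+1}=w$. By the Markov property,
\[
\Pr[\pi\in X\times Y]-\mu(X)\nu(Y)
=\Ex[\alpha(\pi_\ell)\beta(\pi_{\ell+1})]
-\Ex[\alpha(\pi_\ell)]\,\Ex[\beta(\pi_{\ell+1})].
\]
The right side is bilinear in $\alpha$ and $\beta$. Its maximum over functions
with values in $[0,1]$ is therefore attained at indicator functions. There it is
at most $\eps$, by \eqref{eq:expand}.

\step{Partitioning into Rectangles.}
Fix a test with index $\ell$. Consider a rectangle $X\times Y$ with
$\mu(X)\nu(Y)>0$. We condition $\mu$ on $X$ and $\nu$ on $Y$, push these measures
forward along $f_1$ and $f_2$, and apply the strong Erd\H{o}s--Hajnal property.
This gives a subrectangle $X'\times Y'$ of relative product measure at least
$\delta^2$ on which $R(f_1(\cdot),f_2(\cdot))$ is constant. We call it
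\emph{finished}. The rest of $X\times Y$ is the union of two unfinished
rectangles, $(X\setminus X')\times Y$ and $X'\times(Y\setminus Y')$.

Start with the full rectangle, and for $r$ rounds split every unfinished
rectangle of positive product measure in this way. This leaves fewer than $2^r$
finished rectangles and at most $2^r$ unfinished ones. The latter have total
product measure at most $(1-\delta^2)^r$. By \eqref{eq:mix}, the walk $\pi$ lies
in an unfinished rectangle with probability at most
$(1-\delta^2)^r+2^r\eps\le1/(4k)$.

\step{Selecting the Threads.}
With probability at least $1/2$, the walk $\pi$ is a thread of $\Gamma$ and lies
in a finished rectangle for each of the $k$ tests. Hence there is a set $\Pi$ of
threads of $\Gamma$, with $\Pr[\pi\in\Pi]\ge2^{-rk-1}$, that is contained in a
single finished rectangle for each test. Any threads from $\Pi$ satisfy~(2).

We pick $h$ of them greedily. At most $h^3\Delta^h$ vertices lie on a thread
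picked so far, or are joined to one by a directed path in either direction. The
walk visits one of these vertices with probability at most
$h^3\Delta^h/n<2^{-rk-1}$. So some thread in $\Pi$ avoids all of them, which
gives~(1).
\end{proof}

It remains to place these digraphs inside $\G$.

\begin{lem}\label{lem:embed}
Let $\Gamma$ be an $h$-layered digraph with in- and out-degrees at most
$\Delta\ge1$ and girth greater than $h^2(2\Delta+1)^2$. There are a graph
$G\in\G$ with $V(\Gamma)\subseteq V(G)$ and vertices $v^+\in V(G)$ such that for
all $u,v\in V(\Gamma)$,
\[
uv^+\in E(G)\iff u=v\text{ or $\Gamma$ has a directed path from $u$ to $v$}.
\]
\end{lem}

\begin{proof}
Replace each vertex $v$ by a directed path on $2\Delta+1$ vertices with $v$ in
the middle. Attach its incoming arcs to distinct vertices before $v$, and its
outgoing arcs to distinct vertices after $v$. Add a new vertex $v^+$ and an arc
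from $v$ to $v^+$.

The new digraph is subcubic and has no directed cycle. Its girth has not
decreased, and reachability between the old vertices is unchanged. Its directed
paths have at most $h(2\Delta+1)$ vertices. By the girth bound, no arc is a
shortcut of a longer directed path. So the digraph is the Hasse diagram of its
reachability order, and the comparability graph $G$ of this order lies in $\G$.
The neighbors of $v^+$ in $G$ are $v$ and the elements below~$v$.
\end{proof}

\section{Converting Decompositions to Indiscernible Arrays}\label{sec:array}

In this section we assume, towards a contradiction, that $\G$ is decomposable.

\step{Collecting the Hosts.}
Unfolding Definition~\ref{def:dec} gives a finite rooted tree of relation
symbols, whose root is the edge relation $E$ of $\G$. Every symbol is
\emph{basic} or \emph{composite}. A basic symbol denotes a class of depth~$0$. A
composite symbol $R$ comes with a transduction and a monadically dependent class
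$\Hc_R$ of hosts. Its children are the binary symbols of $\Hc_R$. We rename
symbols so that they are all distinct.

For each $G\in\G$, we go down this tree and choose for every composite symbol $R$
a colored host $H_R$ from which the current digraph at $R$ is produced. We then
form the disjoint union of $G$ and all chosen hosts, and equip it with
\begin{itemize}
\item all their relations and colors, and a unary predicate for each universe,
\item for each composite $R$, the function $\pr_R$ that maps an output vertex
$(x,i)$ to $x\in V(H_R)$, and unary predicates that record $i$,
\item a function $x\mapsto x^+$ on $V(G)$.
\end{itemize}
We form one such structure for every choice of the last function. Functions act
as the identity where they are not yet defined. Finally, we add Skolem functions.
Let $T$ be the set of sentences that hold in all the resulting finite structures.
Note that a sentence true in some model of $T$ is true in one of these finite
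structures.

Call a basic symbol an \emph{Erd\H{o}s--Hajnal symbol} if its class has the
strong Erd\H{o}s--Hajnal property. Adding isolated vertices at most halves the
constant. Indeed, either one of the two measures gives the new vertices weight at
least $1/2$, or we can condition both on the old vertices. Reversing a relation
preserves the constant. So there is one constant $\delta$ that works for all
Erd\H{o}s--Hajnal symbols and their reversals, viewed as relations on the whole
of our finite structures.

\step{The Array.}
We consider arrays $(x_{a,i})_{a,i\in\Q}$ with rows $a$ and columns $i$. The
letters $I,J$ always denote strictly increasing tuples of columns, of the
appropriate lengths. We write $I<J$ if every entry of $I$ is smaller than every
entry of $J$. A \emph{term} $t$ comes with a nonempty list of $k$ variables, not
all of which need occur in it. We set
\[
t_a(I)=t(x_{a,I_1},\dots,x_{a,I_k}).
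\]

\begin{lem}\label{lem:array}
There are a model $M$ of $T$ and an array $(x_{a,i})_{a,i\in\Q}$ in $M$ with the
following properties.
\begin{enumerate}
\item[(A1)] Any two finite subarrays with the same dimensions, with rows and
columns listed in increasing order, satisfy the same formulas.
\item[(A2)] $E(x_{a,i},x_{b,j}^+)$ holds if and only if $a=b$ and $i\le j$.
\item[(A3)] Let $R$ be an Erd\H{o}s--Hajnal symbol, let $t,u$ be terms, and let
$I<J$ or $J<I$. Then the truth value of $R(t_a(I),u_b(J))$ does not depend on $a$
and $b$.
\end{enumerate}
\end{lem}

\begin{proof}
The properties are sets of sentences about constants $x_{a,i}$. By compactness,
it suffices to satisfy them on an $m\times m$ array, for finitely many formulas
and terms. Applying the product Ramsey theorem once for each formula, we choose
$h\ge2$ such that every $h\times h$ array in any structure has an $m\times m$
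subarray satisfying (A1) for these formulas. Subarrays inherit (A2) and (A3). So
it suffices to find an $h\times h$ array satisfying (A2), and (A3) for the given
terms.

Let $k\ge1$ bound the number of choices of $R,t,u,I,J$ in (A3), with columns from
$[h]$. Apply Lemma~\ref{lem:random} to $h,k,\delta$, with $g=h^2(2\Delta+1)^2$.
Lemma~\ref{lem:embed} turns the digraph $\Gamma$ into a graph $G\in\G$ and a map
$v\mapsto v^+$. Consider the finite structure formed from them above.

Each choice with $I<J$ gives a $\delta$-test. Its index $\ell$ is the last entry
of $I$, the map $f_1$ evaluates $t$ on the layers $I$, and $f_2$ evaluates $u$ on
the layers $J$. For $J<I$ we exchange the two terms and reverse $R$. Let
$\pi^1,\dots,\pi^h$ be the threads provided for these tests. Then
$x_{a,i}=\pi^a_i$ is the required array.
\end{proof}

We fix $M$ and this array. By (A1), the truth value of a formula
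$\rho(t_a(I),u_b(J))$ depends only on the sign of $a-b$ and the order type of
$(I,J)$. We refer to this as \emph{indiscernibility}.

\begin{defi}[Synchronized]
A formula $\rho(x,y)$ \emph{orders} a pair $(t,u)$ of terms \emph{at} $(a,b)$ if
the truth value of $\rho(t_a(I),u_b(J))$ for $I<J$ differs from its truth value
for $J<I$. It is \emph{synchronized} if every pair of terms that it orders at
$(0,0)$ is ordered by it at all $(a,b)\in\Q^2$.
\end{defi}

For each composite symbol $R$, the model $M$ contains a colored \emph{host}
$H_R$, which is now possibly infinite. We read a formula in the signature of a
host with all its variables, free and bound, restricted to that host.

\begin{thm}[Transfer theorem]\label{thm:transfer}
Let $H$ be a host in $M$. If all binary relations of $H$ are synchronized, then
so is every formula $\psi(x,y)$ in the signature of $H$.
\end{thm}

We postpone the proof to Section~\ref{sec:transfer}.

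\section{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first statement follows from Lemma~\ref{lem:local} and
Proposition~\ref{prop:known}(2). Suppose that $\G$ is decomposable, and take $M$
as in Section~\ref{sec:array}. We show from the bottom of the tree upwards that
every relation symbol $R$ is synchronized.
\begin{itemize}
\item Let $R$ be stable, and suppose it orders $(t,u)$ at $(0,0)$. Choose tuples
$I^1<J^1<I^2<J^2<\cdots$, or tuples in the opposite order. In one of the two
cases, $R(t_0(I^i),u_0(J^j))$ holds exactly for $i\le j$. This is excluded by a
sentence of $T$. So $R$ orders no pair at $(0,0)$.
\item Let $R$ be an Erd\H{o}s--Hajnal symbol. Then $R$ is synchronized by (A3).
\item Let $R$ be composite, and suppose it orders $(t,u)$ at $(0,0)$. By
indiscernibility, all values of $t$ are output vertices with the same copy index
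$i$, and all values of $u$ are output vertices with the same copy index $j$. On
these values, $R(x,y)$ is equivalent to the formula
$\psi_{ij}(\pr_R(x),\pr_R(y))$ of the transduction. By induction and
Theorem~\ref{thm:transfer}, $\psi_{ij}$ is synchronized. Applying this to the
terms $\pr_R(t)$ and $\pr_R(u)$ shows that $R$ orders $(t,u)$ at all $(a,b)$.
\end{itemize}
In particular, $E$ is synchronized. But by (A2), it orders the pair of terms
$(x,x^+)$ at $(0,0)$ and not at $(0,1)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Weakly sparse and monadically stable graph classes are stable. Tree orders, and
more generally posets with cover graphs of bounded treewidth, have bounded
merge-width by Proposition~\ref{prop:known}(1) and~(3). By Lemma~\ref{lem:mw} and
Proposition~\ref{prop:known}(4), every binary relation of $\Hc$ therefore has
depth~$0$ in all three cases. If $\Hc$ were monadically dependent, then $\G$
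would have depth at most~$1$.
\end{proof}

\section{Proof of the Transfer Theorem}\label{sec:transfer}

Fix a host $H$ in $M$. Formulas are now in the signature of $H$ and are evaluated
in $H$. By indiscernibility, either all or none of the values of a term lie in
$H$. In this section we consider only terms of the first kind. A \emph{marked
formula} may use additional unary predicates. A \emph{marking} interprets these
by finite subsets of $H$. When we combine marked formulas, we keep their
additional predicates distinct.

\subsection{Grids and Decoding}

Monadic dependence is used only through the next lemma.

\begin{lem}\label{lem:grid}
There are no marked formulas $\theta_1,\theta_2$ such that for every $m$ there
are a marking and elements $c_{\alpha\beta}$ of $H$, for $\alpha,\beta\in[m]$,
with
\[
\theta_1(c_{\alpha\beta},c_{\alpha'\beta'})\iff\alpha=\alpha',\qquad
\theta_2(c_{\alpha\beta},c_{\alpha'\beta'})\iff\beta=\beta'.
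\]
\end{lem}

\begin{proof}
For fixed $m$ and fixed sizes of the marked sets, the existence of such a
configuration is a first-order sentence. So for every $m$ the configuration also
occurs in one of the finite hosts. The elements $c_{\alpha\beta}$ are necessarily
distinct. Given a graph $F$ on $[m]$, give a further color $Z$ to the elements
$c_{\alpha\beta}$ with $\alpha\beta\in E(F)$. The formula
$\exists z\,(Z(z)\wedge\theta_1(x,z)\wedge\theta_2(y,z))$ then defines $F$ on the
elements $c_{\alpha\alpha}$. This contradicts the monadic dependence of the class
of hosts.
\end{proof}

We obtain the formulas $\theta_1,\theta_2$ from the following observation.

\begin{lem}[Decoding]\label{lem:decode}
Let $\rho$ be a formula and $\theta$ a marked formula. There is a marked formula
$\theta'$, using one more predicate $Z$, with the following property.

Let $A\subseteq\Q$ be finite. Suppose that under some marking $\theta$ defines on
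$Z$ an equivalence relation whose classes are the sets $Z_\gamma$, $\gamma\in A$.
Let $f\colon\{-,0,+\}\to\{\mathrm{true},\mathrm{false}\}$ be nonconstant. Say
that an element $c$ has \emph{position} $\alpha\in A$ if for all $\gamma\in A$,
\[
\bigl(\exists z\in Z_\gamma\ \rho(c,z)\bigr)\iff f(\sgn(\gamma-\alpha)).
\]
If $c,c'$ have positions $\alpha,\alpha'$, then $\theta'(c,c')$ holds if and only
if $\alpha=\alpha'$.
\end{lem}

\begin{proof}
Let $\theta'(x,y)$ say that each $\theta$-class of $Z$ contains some $z$ with
$\rho(x,z)$ exactly if it contains some $z$ with $\rho(y,z)$. This holds for
$c,c'$ if $\alpha=\alpha'$. If it holds and $\alpha<\alpha'$, then the class
$Z_\alpha$ gives $f(0)=f(-)$ and the class $Z_{\alpha'}$ gives $f(+)=f(0)$. So
$f$ would be constant.
\end{proof}

If the sets $Z_\gamma$ are singletons, we take equality as $\theta$.

\subsection{Local Terms}

A \emph{box} is a product $B=A_1\times\dots\times A_k$ of finite nonempty sets
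$A_1<\dots<A_k$ of rationals.

\begin{defi}
Let $t$ be a term with $k$ variables. All boxes in this definition have $k$
factors.
\begin{enumerate}
\item The term $t$ \emph{reveals its row} if there is a marked formula $\theta$
such that for every finite $A\subseteq\Q$ and every box $B$, some marking gives
\[
\theta(t_a(I),t_b(I'))\iff a=b\qquad(a,b\in A;\ I,I'\in B).
\]
\item An index $p\in[k]$ is an \emph{anchor} of $t$ if there is a marked formula
$\theta$ such that for every box $B$, some marking gives
\[
\theta(t_0(I),t_0(I'))\iff I_p=I'_p\qquad(I,I'\in B).
\]
\item The term $t$ is \emph{local} if it reveals its row and has an anchor.
\end{enumerate}
\end{defi}

By Lemma~\ref{lem:grid}, a term has at most one anchor. An anchor compares
columns only within one row, so a local term does not by itself yield a grid.

We need one more piece of notation. Let $(I,J)$ be a pair of tuples, and let
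$B=A_1\times\dots\times A_k$ be a box with one factor for each entry of $I$. A
\emph{companion} of $B$ for $(I,J)$ is a box $B'$ with one factor for each entry
of $J$, chosen as follows. If $J_q=I_p$, then the $q$th factor is $A_p$. If $J_q$
is not an entry of $I$, then the $q$th factor is a single point. For each $p$,
this point lies below all of $A_p$ if $J_q<I_p$, and above all of $A_p$
otherwise. Companions exist because $\Q$ is dense and has no endpoints. For every
$I'\in B$ there is $J'\in B'$ such that $(I',J')$ has the order type of $(I,J)$.

The next lemma shows that a term which determines one coordinate cannot react to
an independent second one.

\begin{lem}\label{lem:move}
Let $t,u$ be terms and let $\rho(x,y)$ be a formula.
\begin{enumerate}
\item If $t$ reveals its row and $a\ne b$, then $\rho(t_a(I),u_b(J))$ does not
depend on $I$ and $J$.
\item If $t$ has anchor $p$, and $I_p=I'_p$ is not an entry of $J$, then
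$\rho(t_0(I),u_0(J))$ and $\rho(t_0(I'),u_0(J))$ have the same truth value.
\end{enumerate}
\end{lem}

\begin{proof}
We prove both parts together, with $a=b=0$ in (2). By indiscernibility we may fix
$J$ also in (1). Suppose that $I$ and $I'$ give different truth values. Each of
them can be changed into their coordinatewise maximum one entry at a time, from
the last entry to the first. All intermediate tuples are increasing, and entries
on which $I$ and $I'$ agree never change. So we may assume that $I$ and $I'$
differ only at one index $j$. In (2) we have $j\ne p$.

Let $I_j$ range over the open interval between its neighbors in $I$, which may be
unbounded. The truth value is not constant, and it can change only at entries of
$J$. So this interval contains an entry $J_q$ such that the truth values just
below, at, and just above $J_q$ are not all equal. Let $U$ be a sufficiently
small interval around $J_q$. If we replace $I_j$ by $\alpha\in U$ and $J_q$ by
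$\gamma\in U$, then the truth value is $f(\sgn(\gamma-\alpha))$ for a nonconstant
function $f$.

We can vary a second parameter $\beta$ without affecting this truth value. In
(1), replace $a$ by any $\beta$ on the same side of $b$. In (2), replace $I_p$ by
any $\beta$ in a small interval around $I_p$ that avoids $U$, the entries of $J$
and the other entries of $I$. Let $c_{\alpha\beta}$ be the resulting value of
$t$, and let $z_\gamma$ be the resulting value of $u$.

Let $\alpha$ and $\gamma$ range over the same $m$ points of $U$, and let $\beta$
range over $m$ admissible values. Lemma~\ref{lem:decode} with
$Z_\gamma=\{z_\gamma\}$ defines equality of $\alpha$ on the elements
$c_{\alpha\beta}$. The assumption on $t$ defines equality of $\beta$. Neither
formula depends on $m$, contradicting Lemma~\ref{lem:grid}.
\end{proof}

We now show that locality spreads along every nonconstant relation.

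\begin{lem}\label{lem:spread}
Let $t$ be a local term with anchor $p$. Let $u$ be a term and $\rho$ a formula
such that $\rho(t_0(I),u_0(J))$ is not constant in $(I,J)$. Then $u$ is local. If
$q$ is its anchor, then for $I_p\ne J_q$ the truth value of
$\rho(t_0(I),u_0(J))$ depends only on the sign of $I_p-J_q$.
\end{lem}

\begin{proof}
We first recover the row of a value of $u$, and then one of its columns. Both
times we apply Lemma~\ref{lem:decode} with the two arguments of $\rho$ exchanged.

\step{Revealing the Row.}
By Lemma~\ref{lem:move}(1), the formula $\rho(t_a(I),u_b(J))$ has one truth value
whenever $a<b$, and one whenever $a>b$. After negating $\rho$ if necessary, the
latter is false. By assumption, there is a pair $(I,J)$ for which
$\rho(t_0(I),u_0(J))$ is true.

Let $A\subseteq\Q$ be finite and let $B$ be a box for $u$. Take a companion $B'$
of $B$ for $(J,I)$, and set $Z_a=\{t_a(I')\mid I'\in B'\}$ for $a\in A$. Since
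$t$ reveals its row, these sets are the classes of a fixed marked formula. Let
$b\in A$ and $J'\in B$. The statement that $\rho(z,u_b(J'))$ holds for some
$z\in Z_a$ has a fixed truth value for $a<b$, is true for $a=b$, and is false for
$a>b$. Thus $u_b(J')$ has position $b$. By Lemma~\ref{lem:decode}, $u$ reveals
its row.

\step{Finding the Anchor.}
Suppose that $I_p$ is not an entry of $J$. By Lemma~\ref{lem:move}(2) and
indiscernibility, the truth value of $\rho(t_0(I),u_0(J))$ then depends only on
the number $j$ of entries of $J$ below $I_p$. Denote it by $F(j)$. Call an index
$q$ \emph{critical} if some pair $(I,J)$ with $I_p=J_q$ gives a truth value that
differs from at least one of $F(q-1)$ and $F(q)$. If $q$ is not critical, then
$F(q-1)=F(q)$, and all pairs with $I_p=J_q$ give this value as well. Since the
truth value is not constant, some index is critical.

Let $q$ be critical, with witness $(I,J)$. After negating $\rho$ if necessary,
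$\rho(t_0(I),u_0(J))$ is true, and one of $F(q-1)$ and $F(q)$ is false. Let $B$
be a box for $u$, with $q$th factor $A$. Take a companion $B'$ of $B$ for
$(J,I)$. Its $p$th factor is also $A$. For $\gamma\in A$, set
\[
Z_\gamma=\{t_0(I')\mid I'\in B',\ I'_p=\gamma\}.
\]
Since $p$ is an anchor of $t$, these sets are the classes of a fixed marked
formula. Let $J'\in B$. The statement that $\rho(z,u_0(J'))$ holds for some
$z\in Z_\gamma$ has the value $F(q-1)$ for $\gamma<J'_q$, is true for
$\gamma=J'_q$, and has the value $F(q)$ for $\gamma>J'_q$. Thus $u_0(J')$ has
position $J'_q$. By Lemma~\ref{lem:decode}, $q$ is an anchor of $u$.

Since $u$ has at most one anchor, no other index is critical. Hence the truth
value is $F(q-1)$ whenever $I_p<J_q$, and $F(q)$ whenever $I_p>J_q$.
\end{proof}

\subsection{Exchanging Two Columns}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Suppose that $\psi$ orders $(t,u)$ at $(0,0)$, but not at every pair of rows. We
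show that $t$ and $u$ are local. We then construct an automorphism that exchanges
two columns, contradicting the order defined by $\psi$.

\step{The Terms Are Local.}
Given a box $B$ for $t$, choose tuples $J^-$ and $J^+$ below and above all its
factors. For $I\in B$, the truth value of $\psi(t_a(I),u_b(J^\pm))$ is
$f^\pm(\sgn(b-a))$, where the functions $f^\pm$ do not depend on $B$. By
assumption, $f^-$ and $f^+$ differ at $0$ and agree at some other sign. So one of
them is nonconstant. Lemma~\ref{lem:decode}, applied to the corresponding
singletons $Z_b=\{u_b(J^\pm)\}$, shows that $t$ reveals its row.

We can pass from the order type $I<J$ to the order type $J<I$ by repeatedly
exchanging an entry of $I$ with an adjacent entry of $J$. One of these exchanges,
say of $I_p$ and $J_q$, changes the truth value of $\psi(t_0(I),u_0(J))$. Let
$(I,J)$ have the intermediate order type, in which $I_p=J_q$ and no other entries
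coincide. Let $B$ be a box for $t$ with $p$th factor $A$. A companion of $B$ for
$(I,J)$ consists of tuples $J^\gamma$, $\gamma\in A$, which differ only in their
$q$th entry $\gamma$. For $I'\in B$, the truth value of
$\psi(t_0(I'),u_0(J^\gamma))$ is $f(\sgn(\gamma-I'_p))$ with $f(-)\ne f(+)$. By
Lemma~\ref{lem:decode}, $p$ is an anchor of $t$.

Thus $t$ is local. By Lemma~\ref{lem:spread}, $u$ is local too. From now on, let
$q$ denote the anchor of $u$. The same lemma and our assumption give that
\begin{equation}\label{eq:order}
\psi(t_0(I),u_0(J))\text{ has one truth value for $I_p<J_q$ and the other for
$I_p>J_q$.}
\end{equation}

\step{Atomic Relations Ignore the Order.}
Let $s$ be a local term with anchor $j$, and let $s'$ be any term. Call $(I,J)$
\emph{apart} if either $s'$ is not local, or $s'$ is local with anchor $j'$ and
$I_j\ne J_{j'}$. Let $\rho(x,y)$ be $x=y$, or $R(x,y)$ or $R(y,x)$ for a binary
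relation $R$ of $H$. We claim that
\begin{equation}\label{eq:apart}
\rho(s_0(I),s'_0(J))\text{ has the same truth value for all pairs $(I,J)$ that
are apart.}
\end{equation}
The formula $\rho$ is synchronized. For $R(x,y)$ this is our hypothesis, and
$R(y,x)$ follows by exchanging the two terms. Equality is stable, so it orders no
pair at $(0,0)$.

Suppose that \eqref{eq:apart} fails. By Lemma~\ref{lem:spread}, $s'$ is local,
and the truth value is determined by the sign of $I_j-J_{j'}$. The two signs must
give different values, so $\rho$ orders $(s,s')$ at $(0,0)$. Hence it also orders
$(s,s')$ at $(0,1)$. This contradicts Lemma~\ref{lem:move}(1), because $s$
reveals its row.

For equality, the common value in \eqref{eq:apart} is false. Otherwise, fixing
$J$, we would find $I,I'$ in one box with $I_j\ne I'_j$ and
$s_0(I)=s'_0(J)=s_0(I')$. This is impossible for an anchor $j$.

\step{Constructing the Automorphism.}
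The substructure of $M$ generated by row $0$ is elementary, by the Skolem axioms.
Its intersection $N$ with $H$ is therefore an elementary substructure of $H$. It
consists of the elements $s_0(I)$, where $s$ ranges over the terms with values in
$H$. For $\beta\in\Q$, let
\begin{align*}
N_\beta&=\{s_0(I)\mid s\text{ is local with anchor $j$, and }I_j=\beta\},\\
N_*&=\{s_0(I)\mid s\text{ is not local}\}.
\end{align*}
These \emph{pieces} cover $N$. They are pairwise disjoint, since equality is
false in \eqref{eq:apart}.

Write $I+1$ for the tuple obtained by adding $1$ to every entry. By
indiscernibility, $\sigma(s_0(I))=s_0(I+1)$ is a well-defined automorphism of
$N$. It maps $N_0$ onto $N_1$. Define a permutation $\xi$ of $N$ by
\[
\xi(y)=\begin{cases}
\sigma(y)&\text{if }y\in N_0,\\
\sigma^{-1}(y)&\text{if }y\in N_1,\\
y&\text{otherwise.}
\end{cases}
\]
On each piece, $\xi$ agrees with an automorphism. So it preserves all colors, and
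all relations within a piece. Now take two elements from different pieces. At
least one of them is the value of a local term. Their images are values of the
same two terms, and again lie in different pieces. By \eqref{eq:apart}, the
relations between them are preserved as well. Thus $\xi$ is an automorphism of
$N$ in the signature of $H$.

Finally, choose $I,J$ with $I_p=0$ and $J_q=1$. Since $\xi$ is an automorphism
and $N$ is elementary in $H$,
\[
H\models\psi(t_0(I),u_0(J))\iff H\models\psi(t_0(I+1),u_0(J-1)).
\]
On the right side, the anchored entries are $1$ and $0$. This
contradicts~\eqref{eq:order}.
\end{proof}

\end{document}
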